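\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Finiteness of Calabi-Yau W.C.I.: a short proof]{A short proof of finiteness for Calabi-Yau quasismooth weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PPP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short elementary proof of J.-J. Chen's theorem that Calabi-Yau quasismooth weighted complete intersections of a given dimension form finitely many families.
The method also yields an explicit bound for the weights and degrees.
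\end{abstract}

\maketitle

\section{\bf Introduction}

Weighted complete intersections supply many of the explicit varieties of birational geometry.
Lists of them in low dimension go back to Reid and Fletcher \cite{Reid,Fletcher}, and several of the threefold lists were shown to be complete in \cite{CCC}.

In the Calabi-Yau case the list is finite in every dimension.
This was proved for hypersurfaces by Johnson and Koll\'ar \cite{KJ}, and in all codimensions by J.-J. Chen \cite{Chen}.
This note gives a simpler proof of Chen's theorem. As in \cite{Chen}, intersections with linear cones are excluded throughout.

\begin{thm}[{\cite[Theorem 1.1]{Chen}}]\label{CY}
Let $m\geq 1$. The Calabi-Yau quasismooth weighted complete intersections of dimension $m$, of all codimensions together, form a finite number of families.
\end{thm}

Let $X\subset\PPP(a_0,\dots,a_n)$ be such a variety, with equations $f_1,\dots,f_c$.
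Give the variables a second system of real weights $w=(w_0,\dots,w_n)$, and let $w(f_j)$ be the least $w$-weight of a monomial of $f_j$.
We show in Proposition \ref{key} that
\[
w(f_1)+\cdots+w(f_c)<w_0+\cdots+w_n
\]
unless $w$ is a multiple of $(a_0,\dots,a_n)$.
Taking $w=(1,\dots,1)$ bounds the codimension.
Taking for $w$ the weights of another family gives Theorem \ref{CY} by the pigeonhole principle.
The only result we quote is Krull's height theorem.

The proof in \cite{Chen}, the only earlier one we know, studies the limit of an infinite sequence of rescaled weight systems.
It needs the codimension bound of \cite{CCC}, an estimate for the largest weight, an inductive matching lemma, and an analysis of monotone subsequences of the degrees (see \cite[Proposition 3.1, Lemmas 4.3 and 4.5]{Chen}).
None of these is needed here, and no limit is taken.
We do keep two of Chen's ideas.
One is to look at the first coordinate stratum that meets $X$ when the variables are ordered by a ratio of weights, which extends a device of \cite{KJ}.
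The other is the determinant argument which closes his proof.

Our overall plan comes from Skarke's work on reflexive polyhedra.
For a general hypersurface, Proposition \ref{key} is equivalent to \cite[Lemma 2]{Skarke}, which has a different proof.
Our pigeonhole step is a form of the algorithm in \cite[Section 2]{Skarke}.
What we add is a direct proof of the inequality in every codimension.
Keeping track of sizes in Skarke's algorithm then gives the following effective statement, which is not needed for Theorem \ref{CY}.

\begin{thm}\label{bound}
Let $X_{d_1,\dots,d_c}\subset\PPP(a_0,\dots,a_n)$ be a Calabi-Yau quasismooth weighted complete intersection of dimension $m\geq1$. Then $n\leq 2m+1$ and
\[
d_1+\cdots+d_c=a_0+\cdots+a_n\leq (n+1)^{2^n-1}.
\]
\end{thm}

\section{\bf Preliminaries and notations}

Let $a=(a_0,\dots,a_n)$ be a vector of positive integers with $\gcd(a_0,\dots,a_n)=1$.
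Grade $\CC[x_0,\dots,x_n]$ by $\deg x_i=a_i$, and let $\PPP(a_0,\dots,a_n)$ be its Proj.

\begin{defn}
Let $f_1,\dots,f_c$ be homogeneous polynomials of positive degrees $d_1,\dots,d_c$, where $m:=n-c\geq 1$, and let $V\subset\CC^{n+1}$ be their common zero set.
They define a \emph{quasismooth weighted complete intersection}
\[
X=X_{d_1,\dots,d_c}\subset\PPP(a_0,\dots,a_n)
\]
of dimension $m$ if the Jacobian matrix $(\partial f_j/\partial x_i)$ has rank $c$ at every point of $V-\{0\}$.
The \emph{family} of $X$ is specified by $(a_0,\dots,a_n;d_1,\dots,d_c)$.
We call $X$ \emph{Calabi-Yau} if its amplitude $\alpha:=\sum_j d_j-\sum_i a_i$ is zero, and we then put
\[
d:=d_1+\cdots+d_c=a_0+\cdots+a_n.
\]
\end{defn}

For well-formed $X$ one has $\omega_X\simeq\mathcal{O}_X(\alpha)$ (see \cite{Fletcher}), which explains the name.
Well-formedness implies our condition on the gcd and plays no other role below.

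We always assume that $X$ is not an intersection with a linear cone, that is, $d_j\neq a_i$ for all $i,j$.
We use only the consequence that \emph{no $f_j$ has a linear term}. Thus each monomial of $f_j$ is a product of at least two variables, not necessarily distinct.

\begin{defn}
For $k\in\ZZ_{\geq0}^{n+1}$ write $x^k=x_0^{k_0}\cdots x_n^{k_n}$.
The \emph{weighted order} of a polynomial $f\neq0$ with respect to $w\in\RR^{n+1}$ is
\[
w(f):=\min\{\,w\cdot k \mid x^k \mbox{ appears in } f\,\}.
\]
The entries of $w$ may have any sign.
\end{defn}

We write $\one=(1,\dots,1)$.
For $E\subset\{0,\dots,n\}$, we let $\CC^E\subset\CC^{n+1}$ be the subspace on which $x_i=0$ for all $i\notin E$.
Krull's theorem is used in the following form (cf. \cite[Proposition I.7.1]{Hart}).

\begin{thm}[Krull]\label{krull}
If fewer than $s$ polynomials on $\CC^s$ all vanish at the origin, then they have another common zero.
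\end{thm}

In particular $V\neq\{0\}$, so quasismoothness forces every $f_j$ to be nonzero.

\section{\bf A bound for weighted orders and its application}

In this section $X$ is a Calabi-Yau quasismooth weighted complete intersection, with the notation above.

\begin{prop}\label{key}
If $w\in\RR^{n+1}$ is not a real multiple of $a$, then
\begin{equation}\label{main}
\sum_{j=1}^c w(f_j)<\sum_{i=0}^n w_i.
\end{equation}
\end{prop}

\begin{proof}
Since $X$ is Calabi-Yau, replacing $w$ by $w-\lambda a$ subtracts $\lambda d$ from both sides of \eqref{main}.
The function $q\mapsto\max\{w_i/a_i\mid q_i\neq0\}$ takes finitely many values on $V-\{0\}$.
After such a replacement, we may assume that its least value is $0$, attained at a point $p$. Put
\[
I_-:=\{i\mid w_i<0\},\qquad I_+:=\{i\mid w_i>0\},\qquad E:=\{i\mid w_i\leq0\}.
\]
Then $V\cap\CC^{I_-}=\{0\}$, while $p$ is a nonzero point of $V\cap\CC^E$.
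Let $J$ be the set of those $j$ for which $f_j$ vanishes identically on $\CC^E$.

\smallskip
\noindent\emph{The equations outside $J$.} We claim that
\begin{equation}\label{neg}
\sum_{j\notin J}w(f_j)\leq\sum_{i\in I_-}w_i,\quad\mbox{with strict inequality if }I_-\neq\emptyset.
\end{equation}
Number the variables so that $w_0\leq\cdots\leq w_n$.
For $i\in I_-$, the subspace $\CC^{\{0,\dots,i\}}$ meets $V$ only at the origin.
By Theorem \ref{krull}, at least $i+1$ of the equations do not vanish identically on it.
So we can choose, one after another, distinct indices $j_i$ for $i\in I_-$ such that $f_{j_i}$ has a monomial in $x_0,\dots,x_i$ alone. In particular $j_i\notin J$.
This monomial has at least two factors, each of $w$-weight at most $w_i<0$. Hence $w(f_{j_i})\leq 2w_i<w_i$.
Every other $f_j$ with $j\notin J$ has a monomial in the variables indexed by $E$, so $w(f_j)\leq 0$.
Summing gives \eqref{neg}.

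\smallskip
\noindent\emph{The equations in $J$.} We claim that
\begin{equation}\label{pos}
\sum_{j\in J}w(f_j)\leq\sum_{i\in I_+}w_i,\quad\mbox{with strict inequality if }I_+\neq\emptyset.
\end{equation}
For $j\in J$ and $i\in E$, the derivative $\partial f_j/\partial x_i$ vanishes on $\CC^E$.
By quasismoothness, the matrix
\[
G:=\Bigl(\frac{\partial f_j}{\partial x_i}\Big|_{\CC^E}\Bigr)_{j\in J,\ i\in I_+}
\]
therefore has rank $|J|$ at every nonzero point of $V\cap\CC^E$.
A nonzero term in a $|J|\times|J|$ minor of $G(p)$ gives distinct indices $e_j\in I_+$, for $j\in J$, such that $f_j$ has a monomial $x_{e_j}\prod_{i\in E}x_i^{k_{j,i}}$.
Thus $w(f_j)\leq w_{e_j}$.
This proves the inequality in \eqref{pos}, and shows that it is strict unless $|J|=|I_+|$.

Suppose that $|J|=|I_+|>0$.
Then $G$ is square, and $\det G$ vanishes at the origin because no $f_j$ has a linear term.
The $f_j$ with $j\notin J$, together with $\det G$, are $c+1-|J|$ polynomials on the space $\CC^E$ of dimension $n+1-|J|$.
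As $c<n$, Theorem \ref{krull} gives a nonzero point of $V\cap\CC^E$ where $\det G=0$.
This contradiction proves \eqref{pos}.

\smallskip
Finally $w\neq0$, so $I_-$ or $I_+$ is nonempty. Adding \eqref{neg} and \eqref{pos} gives \eqref{main}.
\end{proof}

\begin{exmp}
The hypothesis $m\geq1$ cannot be dropped.
The equation $x_0x_1=0$ in $\PPP(a_0,a_1)$ satisfies the Jacobian condition and has amplitude zero, but the two sides of \eqref{main} are equal for every $w$.
\end{exmp}

The following corollary is all that we need later. Its first part recovers the Calabi-Yau case of \cite[Theorem 1.3]{CCC}.

\begin{cor}\label{app}
The following hold.
\begin{enumerate}
\item $c\leq m+1$, and hence $n\leq 2m+1$.
\item If $w\in\RR^{n+1}$ is not a multiple of $a$, there is $k\in\ZZ_{\geq0}^{n+1}$ with
\[
a\cdot k=a\cdot\one\quad\mbox{and}\quad w\cdot k<w\cdot\one.
\]
\end{enumerate}
\end{cor}

\begin{proof}
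(1) Take $w=\one$. Then $2c\leq\sum_j w(f_j)\leq n+1=m+c+1$.
The first inequality holds because there are no linear terms.
The second is Proposition \ref{key} if $a\neq\one$, and the Calabi-Yau condition if $a=\one$.

(2) Choose a monomial of least $w$-weight in each $f_j$, and let $x^k$ be their product.
Then $a\cdot k=\sum_j d_j=a\cdot\one$ and $w\cdot k=\sum_j w(f_j)<w\cdot\one$.
\end{proof}

\begin{rem}
Proposition \ref{key} says that the Newton polytope of $f_1\cdots f_c$ has dimension $n$ and contains $\one$ in its relative interior.
So $a$ has the interior point property studied in \cite{Skarke,SS}.
\end{rem}

\section{\bf Finiteness of Calabi-Yau families}

\begin{proof}[Proof of Theorem \ref{CY}]
By Corollary \ref{app}(1) we may fix $n$.
Let $A\subset\ZZ_{>0}^{n+1}$ be the set of weight vectors that occur.
Each of them allows only finitely many $(d_1,\dots,d_c)$, since $\sum_j d_j=\sum_i a_i$.
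So it suffices to show that $A$ is finite.

Suppose it is not.
Among the linear subspaces $L\subset\RR^{n+1}$ with $A\cap L$ infinite, choose one of least dimension, and fix $w\in A\cap L$.
The entries of $w$ are positive, so the set
\[
K:=\{k\in\ZZ_{\geq0}^{n+1}\mid w\cdot k<w\cdot\one\}
\]
is finite.
Distinct elements of $A$ are not proportional, by the condition on the gcd.
Hence Corollary \ref{app}(2) puts every $a\in A-\{w\}$ on a hyperplane $(k-\one)^{\perp}$ with $k\in K$.
For some $k\in K$, the subspace $L\cap(k-\one)^\perp$ then contains infinitely many elements of $A$.
It does not contain $w$, so its dimension is less than that of $L$. This contradicts the choice of $L$.
\end{proof}

To make this effective, we choose the hyperplanes one at a time and control the test vector $w$ at each step.
As in the form of Skarke's algorithm used in \cite{SS}, we take $w$ from the polytope of weights allowed by the earlier choices.

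\begin{proof}[Proof of Theorem \ref{bound}]
The bound for $n$ is Corollary \ref{app}(1).
Put $D_r:=(n+1)^{2^r-1}$, so that $D_0=1$ and $D_{r+1}=(n+1)D_r^2$.
For $r=0,\dots,n$ we construct an integer $(r+1)\times(n+1)$ matrix $M_r$ of rank $r+1$ with the following properties:
its first row is $\one$, each row $k$ satisfies $a\cdot k=d$, and its maximal minors have absolute value at most $D_r$.
The matrix $M_0$ is the single row $\one$.

Given $M_r$ with $r<n$, consider
\[
Q:=\{w\in\RR_{\geq0}^{n+1}\mid w\cdot k=1\mbox{ for every row $k$ of }M_r\}.
\]
Because of the first row, $Q$ is a bounded polytope.
It contains the point $a/d$, whose coordinates are all positive.
Hence $\dim Q=n-r\geq1$, and for each $i$ some vertex of $Q$ has positive $i$-th coordinate.
The columns of $M_r$ indexed by the support of a vertex are linearly independent, so they extend to an invertible $(r+1)\times(r+1)$ submatrix.
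By Cramer's rule, every positive coordinate of a vertex is at least $1/D_r$.
Averaging the $n+1$ chosen vertices gives a point of $Q$ with all coordinates at least $1/((n+1)D_r)$.
Moving it slightly inside $Q$ if necessary, we obtain $w\in Q$ with
\[
w\neq a/d\quad\mbox{and}\quad w_i>\frac{1}{(n+1)D_r+1}\ \mbox{ for all }i.
\]

As $w\cdot\one=1$, the vector $w$ is not a multiple of $a$.
Corollary \ref{app}(2) gives $k\in\ZZ_{\geq0}^{n+1}$ with $a\cdot k=d$ and $w\cdot k<1$. It follows that $\sum_i k_i\leq(n+1)D_r$.
Let $M_{r+1}$ be $M_r$ with the row $k$ appended.
The rank goes up, because $w-a/d$ is orthogonal to the rows of $M_r$ but not to $k$.
Expansion along the last row bounds the maximal minors by $(n+1)D_r^2=D_{r+1}$.
This completes the construction.

Now $M_n$ is invertible and $M_n(a/d)=\one$, so $\det(M_n)\,a/d$ is an integer vector.
Since $\gcd(a_0,\dots,a_n)=1$, the integer $d$ divides $\det M_n$. Hence $d\leq D_n$.
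\end{proof}

We have not tried to optimize the bound, but a well-known example shows that doubly exponential growth in $m$ cannot be avoided.

\begin{exmp}
Let $s_0=2$ and $s_{i+1}=s_0\cdots s_i+1$ be Sylvester's sequence, and put $d=s_0\cdots s_m$.
Then $\frac1{s_0}+\cdots+\frac1{s_m}+\frac1d=1$, so
\[
(x_0^{s_0}+\cdots+x_m^{s_m}+x_{m+1}^d=0)\subset\PPP(d/s_0,\dots,d/s_m,1)
\]
is a Calabi-Yau quasismooth hypersurface of dimension $m$ and degree $d\geq2^{2^m}$.
\end{exmp}

\end{document}
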